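\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\title{Squeezed amoebas and Toeplitz matrices with exponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
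A translation-invariant operator on $\ZZ^d$, restricted to a large domain, is a multilevel Toeplitz matrix. For non-Hermitian operators of finite range, the amoeba formula predicts that the logarithmic potential of its eigenvalues converges to the minimum of a Ronkin function.

Gu--Fu--Hu--Wang recently proposed that an arbitrarily weak, exponentially decaying tail changes the answer. The minimum should then be taken only over a bounded region set by the decay rate of the tail.

We prove this squeezed amoeba formula for translation-invariant tails with independent random coefficients. The result holds for every finite-range operator, every exponential decay profile and every $d\ge2$, on all Lipschitz domains whose normal is almost everywhere irrational. These include balls and generic polytopes.

We also show that some genericity is necessary: on the disc, the formula can fail for the deterministic tail $\varepsilon e^{-\alpha(|v_1|+|v_2|)}$.
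\end{abstract}

\tableofcontents

\section{Introduction}

A translation-invariant operator on $\ell^2(\ZZ^d)$ is convolution with a sequence $(a_v)_{v\in\ZZ^d}$ of hopping amplitudes. It is encoded by its \emph{symbol} $P(z)=\sum_v a_vz^v$. Imposing open boundary conditions on a finite set produces the multilevel Toeplitz matrix $(a_{x-y})$. In the Hermitian case, the eigenvalues of this matrix are asymptotically distributed like the values of $P$ on the unit torus. In the non-Hermitian case this is usually false, a phenomenon known in physics as the \emph{skin effect}; see Yao--Wang~\cite{YW18}.

The reason is that the substitution $z\mapsto e^\mu z$, $\mu\in\RR^d$, changes the values of the symbol but only conjugates the matrix. Wang--Song--Wang~\cite{WSW24} proposed that, at energy $E$, the relevant $\mu$ is the minimizer of the Ronkin function of $P-E$. According to their \emph{amoeba formula}, the minimum value is the limiting logarithmic potential of the eigenvalues on a domain of generic shape. Domains cut along lattice directions are expected to behave differently; see Xiong--Xing--Hu~\cite{XXH24}.

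The amoeba formula was formulated for operators of finite range. If the amplitudes merely decay exponentially, the symbol converges only for $\mu$ in a bounded set, and the minimizer may lie outside it. Gu--Fu--Hu--Wang~\cite{GFHW26} found that even an infinitesimal tail then reshapes the spectrum. On the basis of physical arguments and numerics, they proposed a \emph{squeezed amoeba formulation}, in which the minimization is restricted to a region determined by the tail.

Rigorous results on the limiting spectra of non-Hermitian Toeplitz matrices are mostly one-dimensional. They include:
\begin{itemize}
\item Laurent polynomial symbols, treated by Schmidt--Spitzer~\cite{SS60} and Hirschman~\cite{Hir67}, and rational symbols, treated by Day~\cite{Day75};
\item classes of symbols with no analytic continuation, studied by Widom~\cite{Wid90};
\item small random perturbations that break translation invariance, studied by Basak--Paquette--Zeitouni~\cite{BPZ20} and Sj\"ostrand--Vogel~\cite{SV21}.
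\end{itemize}
In this paper we prove the squeezed formula in all dimensions $d\ge2$, for generic tails and domains with irrational normals. We know of no earlier proof of it in these dimensions.

\subsection{Symbols and domains}

Throughout, $d\ge2$. For a Laurent series $p=\sum_vp_vz^v$, we write
\[
p_\mu(\theta):=\sum_vp_ve^{\mu\cdot v+\ii\theta\cdot v},
\qquad
R_p(\mu):=\int_{\TT^d}\log|p_\mu(\theta)|\,d\theta ,
\]
where $\TT^d=(\RR/2\pi\ZZ)^d$ carries its Haar probability measure. We call $R_p$ the \emph{Ronkin function} of $p$.

Fix positive numbers $(\sigma_v)_{v\in\ZZ^d}$. Let $U$ be the interior of the convex set $\{\mu\in\RR^d:\sup_v\sigma_ve^{\mu\cdot v}<\infty\}$. We assume that, for some constant $C$,
\begin{equation}\label{eq:profile}
0\in U,\qquad \sigma_v\ge e^{-C(1+|v|)}\quad\text{for all }v .
\end{equation}
Then $U$ is bounded. Every bounded open convex neighborhood $U$ of the origin occurs, as one sees by taking $\sigma_v=\exp(-\sup_{\mu\in U}\mu\cdot v)$.

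Let $P_0$ be any Laurent polynomial, and let $\xi_v$ be independent and uniformly distributed in the unit disc. Our symbol is
\begin{equation}\label{eq:symbol}
P(z):=P_0(z)+\sum_{v\in\ZZ^d}\sigma_v\xi_vz^v .
\end{equation}
It converges absolutely and locally uniformly for $\log|z|\in U$. The symbol is sampled once, and each sample is an exactly translation-invariant operator.

\begin{definition}
A bounded Lipschitz domain $\Omega\subset\RR^d$ is \emph{irrational} if, for almost every $y\in\partial\Omega$, the inner unit normal $\nu(y)$ is not orthogonal to any nonzero vector of $\ZZ^d$.
\end{definition}

Balls, ellipsoids and polytopes in generic position are irrational. For $N=1,2,\dots$, set
\[
\Omega_N:=\ZZ^d\cap N\Omega,\qquad n:=\#\Omega_N,\qquad T_N(p):=(p_{x-y})_{x,y\in\Omega_N}.
\]

\subsection{The squeezed amoeba formula}

For $E\in\CC$, define
\begin{equation}\label{eq:potentials}
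u_N(E):=\frac1n\log|\det T_N(P-E)|,
\qquad
\phi(E):=\inf_{\mu\in U}R_{P-E}(\mu).
\end{equation}
The empirical eigenvalue distribution of $T_N(P)$ is $\frac1{2\pi}\Delta u_N$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be irrational, and let $P$ be given by \eqref{eq:profile}--\eqref{eq:symbol}. Then, for every bounded measurable set $D\subset\CC$,
\[
\lim_{N\to\infty}\EE\int_D|u_N(E)-\phi(E)|\,d^2E=0 .
\]
In particular, the empirical eigenvalue distribution of $T_N(P)$ converges weakly, in probability, to $\frac1{2\pi}\Delta\phi$.
\end{theorem}

The infimum in \eqref{eq:potentials} need not be attained in $U$. The energies at which it is not attained form the squeezed regime of~\cite{GFHW26}, and they are our main concern.

The restriction to $U$ survives when the strength of the tail tends to zero.

\begin{corollary}\label{cor:weak}
Replace $\sigma_v$ by $\varepsilon\sigma_v$ in \eqref{eq:symbol}. As $\varepsilon\to0$, the limiting measure of Theorem~\ref{thm:main} converges weakly to the deterministic measure
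\[
\frac1{2\pi}\Delta_E\,\min_{\mu\in\overline U}R_{P_0-E}(\mu).
\]
\end{corollary}

\begin{example}
Let $P_0=z_1$ and $\sigma_v=e^{-\alpha|v|}$. Then $U$ is the ball of radius $\alpha$, and $R_{P_0-E}(\mu)=\max(\mu_1,\log|E|)$. The measure in Corollary~\ref{cor:weak} is therefore uniform on the circle $|E|=e^{-\alpha}$. By comparison, $T_N(P_0)$ is nilpotent, and the operator on all of $\ZZ^d$ has the unit circle as its spectrum.
\end{example}

\subsection{A deterministic tail}

The decay rate alone does not determine the limit. The simplest tail for which $U$ is a square already gives a counterexample.

\begin{proposition}\label{prop:counter}
Let $\Omega\subset\RR^2$ be the unit disc, let $\alpha>0$ and $U=(-\alpha,\alpha)^2$, and let
\[
P(z)=z_1^2+\varepsilon\sum_{v\in\ZZ^2}e^{-\alpha(|v_1|+|v_2|)}z^v .
\]
For all sufficiently small $\varepsilon>0$ and $|E|$, we have $\limsup_Nu_N(E)\le\phi(E)-5$.
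\end{proposition}

\subsection{Outline of the proof}

The upper bound on $u_N$ is standard. For the lower bound, we cut the tail off at a large fixed range $M$. The truncated symbol is a Laurent polynomial, so its Ronkin function is defined on all of $\RR^d$. As $M\to\infty$, this function blows up outside $\overline U$, in the spirit of Jentzsch's theorem on partial sums of power series~\cite{Jen17}. The constrained infimum $\phi$ is thus approximated by unconstrained minima.

Near such a minimum, we show that the number of very small singular values is an arbitrarily small multiple of $N^{d-1}$. This is where irrationality enters. The argument is a relative of Coburn's lemma~\cite{Cob66}, in the setting of Helson--Lowdenslager~\cite{HL58}. For the index theory of irrational half-spaces behind it, see Coburn--Douglas--Schaeffer--Singer~\cite{CDSS71} and Schulz-Baldes--Stoiber~\cite{SS22}.

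These few singular values can be repaired by an exponentially small Toeplitz perturbation. We construct it by pivoting with blocks of size one and two, as in Bunch--Parlett~\cite{BP71}. Finally, plurisubharmonicity shows that restoring the tail does not, on average, decrease the logarithm of the determinant.

\subsection{Further directions}

The following questions are not settled here.
\begin{itemize}
\item Our proof uses the lower bound in \eqref{eq:profile}, so it does not give the amoeba formula for operators of strictly finite range.
\item We obtain convergence in probability. Is the convergence almost sure, and can $\varepsilon$ in Corollary~\ref{cor:weak} be as small as $e^{-o(N)}$?
\item We do not determine the limit on domains such as cubes, or for the tail in Proposition~\ref{prop:counter}.
\end{itemize}

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} recalls the required background. Section~\ref{sec:small} counts small singular values, and Section~\ref{sec:repair} constructs the Toeplitz perturbation. The results stated above are proved in Section~\ref{sec:proof}. Appendix~\ref{app:regular} verifies a genericity property of Laurent polynomials.

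\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We identify a function on $\TT^d$ with its sequence of Fourier coefficients, and we extend vectors in $\CC^{\Omega_N}$ by zero. Thus $T_N(p_\mu)f$ is the restriction of $p_\mu*f$ to $\Omega_N$. Conjugation by the diagonal matrix $(e^{\mu\cdot x})$ gives
\begin{equation}\label{eq:gauge}
\det T_N(p_\mu)=\det T_N(p).
\end{equation}
The singular values of an $n\times n$ matrix $A$ are listed in increasing order, $s_1\le\dots\le s_n$, and
\[
W_j(A):=\prod_{i>j}s_i .
\]
Constants denoted by $C$ do not depend on $N$.

\subsection{Plurisubharmonic functions and Ronkin functions}

We use the following compactness property; see~\cite[Section~3.2]{Hor94}. Let $v_j$ be plurisubharmonic on a connected open set and locally uniformly bounded above. Then either $v_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\mathrm{loc}}$ to a plurisubharmonic function $v$. Along such a subsequence,
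\begin{equation}\label{eq:hartogs}
\limsup_jv_j(\zeta_j)\le v(\zeta)\qquad\text{whenever }\zeta_j\to\zeta .
\end{equation}

If $p\not\equiv0$ is holomorphic for $\log|z|$ in an open convex set, then $R_p$ is finite and convex on that set. If $p$ is a Laurent polynomial, then $R_p(\mu)\ge\log|p_v|+\mu\cdot v$ for every vertex $v$ of its Newton polytope; see Passare--Rullg\aa rd~\cite{PR04}. In particular, $R_p$ attains its minimum on $\RR^d$ when the origin is an interior point of that polytope.

\begin{lemma}\label{lem:continuity}
If $p_j\to p\not\equiv0$ locally uniformly on $\{\log|z|\in U\}$, then $R_{p_j}\to R_p$ locally uniformly on $U$.
\end{lemma}

\begin{proof}
We have $\log|p_j|\to\log|p|$ almost everywhere, hence in $L^1_{\mathrm{loc}}$ by compactness. Therefore $R_{p_j}\to R_p$ in $L^1_{\mathrm{loc}}(U)$. For convex functions, this implies locally uniform convergence.
\end{proof}

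Kiselman's minimum principle~\cite{Kis78} says that if a function of $(E,\mu+\ii\theta)$, with $\mu$ in a convex domain, is plurisubharmonic and independent of $\theta$, then its infimum over $\mu$ is subharmonic in $E$. Thus $\phi$ is subharmonic. Write $P=\sum a_vz^v$. For $|E|>\sum|a_v|$, expanding $\log(1-P/E)$ shows that $R_{P-E}$ is constant near $\mu=0$. For such $E$, the function $\phi(E)=R_{P-E}(0)$ is harmonic and equals $\log|E|+o(1)$ at infinity. Hence $\phi$ is the logarithmic potential of a probability measure on the disc $|E|\le\sum|a_v|$.

\subsection{The upper bound}

Let $a$ be a function on $\TT^d$ with absolutely summable coefficients, and let $s_i$ be the singular values of $T_N(a)$. For every continuous $g$,
\begin{equation}\label{eq:AP}
\lim_{N\to\infty}\frac1n\sum_{i=1}^ng(s_i)=\int_{\TT^d}g(|a|)\,d\theta .
\end{equation}
This is the multilevel form of the Avram--Parter theorem~\cite{Avr88,Par86}. Indeed, if $a$ is a trigonometric polynomial, all but $o(n)$ diagonal entries of $(T_N(a)^*T_N(a))^m$ equal $\int|a|^{2m}$. The general case follows by uniform approximation of $a$ and $g$.

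Take $a=(P-E)_\mu$ with $\mu\in U$ and $g(s)=\log\max(s,t)$, and let $t\to0$. By \eqref{eq:gauge}, every sample of $P$ satisfies
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}u_N(E)\le\phi(E)\qquad\text{for all }E\in\CC .
\end{equation}

\subsection{Lattice points near the boundary}

Let $\delta_N(x)$ be the signed distance from $x$ to $N\partial\Omega$, positive in $N\Omega$. Let $S$ be surface measure on $\partial\Omega$. Since $\Omega$ is Lipschitz, we have $n\sim\operatorname{vol}(\Omega)N^d$, and at most $CrN^{d-1}$ points of $\Omega_N$ satisfy $\delta_N\le r$ when $r\ge1$. A dyadic sum gives
\begin{equation}\label{eq:dyadic}
\sum_{x\in\Omega_N:\,\delta_N(x)>r}\delta_N(x)^{-3/2}\le Cr^{-1/2}N^{d-1},\qquad r\ge1 .
\end{equation}
Every ball of radius $t\le1$ centered on $\partial\Omega$ has $S$-measure at least $t^{d-1}/C$. Hence, for $g\ge0$ and $1\le r\le N$,
\begin{equation}\label{eq:average}
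\sum_{x\in\Omega_N:\,\delta_N(x)\le r}g(x)\le C\Bigl(\frac Nr\Bigr)^{d-1}\int_{\partial\Omega}\ \sum_{x\in\Omega_N:\,|x-Ny|\le2r}g(x)\,dS(y).
\end{equation}
Finally, by Rademacher's theorem, almost every $y\in\partial\Omega$ satisfies
\begin{equation}\label{eq:blowup}
\delta_N(Ny+x)\to x\cdot\nu(y)\qquad\text{locally uniformly in }x\in\RR^d .
\end{equation}

From now on, $\Omega$ is irrational. Define
\[
\Gamma_N(\kappa):=\{x\in\Omega_N:\delta_N(x)\le\kappa\},
\qquad
\beta(\kappa):=\limsup_{N\to\infty}\frac{\#\Gamma_N(\kappa)}{N^{d-1}} .
\]

\begin{lemma}\label{lem:layer}
We have $\beta(\kappa)\to0$ as $\kappa\to0$.
\end{lemma}

\begin{proof}
Let $\kappa\le1\le r$. Let $Z$ be the set of $y\in\partial\Omega$ such that $|v\cdot\nu(y)|\le\kappa$ for some $v\in\ZZ^d$ with $0<|v|\le4r$. By \eqref{eq:blowup}, for almost every $y\notin Z$ and all large $N$, at most one point of $\Gamma_N(\kappa)$ lies within $2r$ of $Ny$. So \eqref{eq:average} and Fatou's lemma give
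\[
\beta(\kappa)\le Cr^{1-d}+Cr\,S(Z).
\]
For fixed $r$, irrationality implies $S(Z)\to0$ as $\kappa\to0$. Now let $r\to\infty$.
\end{proof}

\section{Small singular values on irrational domains}\label{sec:small}

\begin{definition}\label{def:regular}
A Laurent polynomial $p$ is \emph{regular} if:
\begin{enumerate}
\item the origin is an interior point of its Newton polytope,
\item $R_p$ is differentiable on $\RR^d$,
\item for each $\mu\in\QQ^d$ there is $C$ such that $\{|p_\mu|\le t\}\subset\TT^d$ has measure at most $Ct^2$ for all $t>0$.
\end{enumerate}
\end{definition}

Let $\Lambda_M:=\{v\in\ZZ^d:|v|\le M\}$. The next lemma is proved in Appendix~\ref{app:regular}.

\begin{lemma}\label{lem:regular}
If $M\ge d$, then Lebesgue almost every Laurent polynomial supported in $\Lambda_M$ is regular.
\end{lemma}

In the rest of this section, $p$ is regular, $\mu\in\QQ^d$ is fixed, and $A_N:=T_N(p_\mu)$.

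\subsection{Irrational half-spaces}

The slope of the Ronkin function limits the gap between the supports of $f$ and $p_\mu*f$.

\begin{lemma}\label{lem:halfspace}
Let $\nu$ be a unit vector that is not orthogonal to any nonzero vector of $\ZZ^d$. Suppose that $0\ne f\in\ell^2(\ZZ^d)$ is supported in $\{v\cdot\nu\ge s+\kappa\}$, and that $p_\mu*f$ is supported in $\{v\cdot\nu\le s\}$. Then $\kappa\le|\nabla R_p(\mu)|$.
\end{lemma}

\begin{proof}
Write $\widehat g(\theta):=\sum_vg(v)e^{\ii\theta\cdot v}$, and for $\tau>0$ put $g^\tau(v):=e^{-\tau v\cdot\nu}g(v)$. For a function $h$ on $\TT^d$ with integrable positive part, define
\[
\cP_\tau h(\theta):=\frac1\pi\int_\RR h(\theta+t\nu)\frac{\tau\,dt}{t^2+\tau^2}.
\]
These operators are positive, preserve constants and integrals, and satisfy $\cP_\tau\cP_\tau=\cP_{2\tau}$.

We claim that if $g\in\ell^2$ is supported in $\{v\cdot\nu\ge a\}$, then almost everywhere
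\begin{equation}\label{eq:poisson}
\log|\widehat{g^\tau}|+\tau a\le\cP_\tau\log|\widehat g| .
\end{equation}
If $g$ has finite support, the function $t\mapsto e^{-\ii at}\widehat g(\theta+t\nu)$ is bounded and holomorphic in the upper half-plane. Its value at $\ii\tau$ is $e^{\tau a}\widehat{g^\tau}(\theta)$. With $\ell_m(x):=\max(\log|x|,-m)$, subharmonicity gives
\[
\ell_m(e^{\tau a}\widehat{g^\tau})\le\cP_\tau\ell_m(\widehat g).
\]
Since $\ell_m$ is Lipschitz, this inequality passes to $\ell^2$-limits. Letting $m\to\infty$ proves \eqref{eq:poisson}.

Set $h:=\log|\widehat f|$. Suppose that $h=-\infty$ on a set $Z$ of positive measure. The set $\{\cP_\tau\mathbf 1_Z>0\}$ has positive measure and is invariant under the ergodic flow $\theta\mapsto\theta+t\nu$, so it has full measure. Then $\cP_\tau h=-\infty$ almost everywhere, and \eqref{eq:poisson} forces $f=0$. Hence $h$ is finite almost everywhere.

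Let $b:=p_\mu*f$, so that $b^\tau=p_{\mu-\tau\nu}*f^\tau\in\ell^2$. Apply \eqref{eq:poisson} to $f$, and then to $b^\tau$ with $-\nu$ in place of $\nu$. This yields
\[
\log|\widehat{f^\tau}|\le\cP_\tau h-\tau(s+\kappa),
\qquad
\log|\widehat b|\le\cP_\tau\log|\widehat{b^\tau}|+\tau s .
\]
Combining the two inequalities, we get
\[
h\le\cP_{2\tau}h+w,\qquad w:=\cP_\tau\log|p_{\mu-\tau\nu}|-\log|p_\mu|-\tau\kappa\in L^1(\TT^d).
\]
The function $h$ need not be integrable, so we put $h_m:=\max(h,-m)$. Considering the sets $\{h>-m\}$ and $\{h\le-m\}$ separately gives
\[
h_m\le\cP_{2\tau}h_m+w\mathbf 1_{\{h>-m\}} .
\]
Integrating and letting $m\to\infty$, we obtain $\int w\ge0$. This says that $\tau\kappa\le R_p(\mu-\tau\nu)-R_p(\mu)$. Divide by $\tau$ and let $\tau\to0$.
\end{proof}

\subsection{An interior estimate}

Let $\cV_N(\eta)$ be the span of the eigenvectors of $A_N^*A_N$ with eigenvalue at most $\eta^2$. Its dimension is the number of singular values of $A_N$ not exceeding $\eta$. The orthogonal projection $\Pi_V$ onto a subspace $V\subset\CC^{\Omega_N}$ satisfies
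\[
\Pi_V(x,x)=\max\{|f(x)|^2:f\in V,\ \|f\|\le1\},\qquad \dim V=\sum_x\Pi_V(x,x).
\]

\begin{lemma}\label{lem:interior}
Let $0<\eta\le1$, and let $V\subset\cV_N(\eta)$ be a subspace. Then
\[
\Pi_V(x,x)\le C\bigl(\eta+\max(1,\delta_N(x))^{-3/2}\bigr),\qquad x\in\Omega_N,
\]
where $C$ depends only on $p_\mu$. Consequently, $\dim\cV_N(\eta)\le C(\eta N^d+N^{d-1})$.
\end{lemma}

\begin{proof}
For $0<t\le1$, write $1=k_t+a_tp_\mu$, where
\[
k_t:=\frac{t^2}{|p_\mu|^2+t^2},\qquad a_t:=\frac{\overline{p_\mu}}{|p_\mu|^2+t^2}.
\]
Condition~3 of Definition~\ref{def:regular}, applied on dyadic level sets of $|p_\mu|$, gives $\|k_t\|_{L^2}\le Ct$. Moreover, $a_t=t^{-1}\psi(p_\mu/t)$, where $\psi(\zeta)=\bar\zeta/(1+|\zeta|^2)$ has bounded derivatives of every order. So $|a_t|\le1/t$, and the seventh derivatives of $a_t$ are bounded by $Ct^{-8}$. The Fourier coefficients of $a_t$ on $\{|v|\ge r\}$ therefore have $\ell^2$-norm at most $Ct^{-8}r^{-7}$.

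Let $f\in V$ with $\|f\|\le1$, and put $r:=\max(1,\delta_N(x))$. We have $p_\mu*f=A_Nf+b$, where $b$ vanishes on $\Omega_N$ and $\|b\|\le C$. Evaluating $f=k_t*f+a_t*A_Nf+a_t*b$ at $x$ and using Cauchy--Schwarz, we get
\[
|f(x)|\le Ct+\eta/t+Ct^{-8}r^{-7}.
\]
For $t=\max(\eta^{1/2},r^{-3/4})$, each term is at most $Ct$. This proves the first claim. The second follows from \eqref{eq:dyadic}.
\end{proof}

\subsection{The product of the large singular values}

\begin{proposition}\label{prop:count}
If $\kappa>|\nabla R_p(\mu)|$, then
\[
\limsup_{N\to\infty}N^{1-d}\dim\cV_N(N^{-2})\le\beta(\kappa).
\]
\end{proposition}

\begin{proof}
Let $V_N$ consist of the vectors in $\cV_N(N^{-2})$ that vanish on $\Gamma_N(\kappa)$, and let $\Pi_N$ be the projection onto $V_N$. It suffices to show that $\dim V_N=o(N^{d-1})$.

Fix $r\ge1$, and fix $y\in\partial\Omega$ such that \eqref{eq:blowup} holds and $\nu=\nu(y)$ is as in Lemma~\ref{lem:halfspace}. We claim that
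\begin{equation}\label{eq:local}
\max_{x\in\Omega_N:\,|x-Ny|\le2r}\Pi_N(x,x)\to0 .
\end{equation}
Otherwise, along a subsequence, there are such points $x_N$ with $\Pi_N(x_N,x_N)\ge c>0$. Put $f_N(v):=\Pi_N(x_N+v,x_N)$. This is a translate of a vector of $V_N$ of norm at most one. After passing to a further subsequence, $x_N-Ny\to x_*$ and $f_N\to f$ pointwise, where $f\in\ell^2$ and $f(0)\ge c$.

By \eqref{eq:blowup}, $\delta_N(x_N+v)\to(x_*+v)\cdot\nu$. If this limit is less than $\kappa$, then $f_N(v)=0$ for large $N$, so $f(v)=0$. If the limit is positive, then $|(p_\mu*f_N)(v)|\le N^{-2}$ for large $N$, so $(p_\mu*f)(v)=0$. Lemma~\ref{lem:halfspace}, with $s=-x_*\cdot\nu$, now gives $\kappa\le|\nabla R_p(\mu)|$. This contradiction proves \eqref{eq:local}.

By \eqref{eq:average}, \eqref{eq:local} and dominated convergence, the points with $\delta_N\le r$ contribute $o(N^{d-1})$ to the trace of $\Pi_N$. By Lemma~\ref{lem:interior} and \eqref{eq:dyadic}, the other points contribute at most $CN^{d-2}+Cr^{-1/2}N^{d-1}$. Since $r$ is arbitrary, the proposition follows.
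\end{proof}

\begin{corollary}\label{cor:product}
Let $\kappa>|\nabla R_p(\mu)|$ and $\gamma>\beta(\kappa)$. If $\gamma N^{d-1}\le j_N=O(N^{d-1})$, then
\[
\liminf_{N\to\infty}\frac1n\log W_{j_N}(A_N)\ge R_p(\mu).
\]
\end{corollary}

\begin{proof}
Fix $0<t<1$. For large $N$, Proposition~\ref{prop:count} gives $s_i>N^{-2}$ for all $i>j_N$. Hence
\[
\sum_{i>j_N}\log s_i\ge\sum_{i>j_N}\log\max(s_i,t)-\int_{N^{-2}}^t\dim\cV_N(\eta)\,\frac{d\eta}\eta .
\]
By \eqref{eq:AP}, the sum on the right is at least $nR_p(\mu)-o(n)$. By Lemma~\ref{lem:interior}, the integral is at most $C(tN^d+N^{d-1}\log N)$. Let $N\to\infty$, and then $t\to0$.
\end{proof}

\section{Toeplitz perturbations of determinants}\label{sec:repair}

Set
\[
L:=\lceil N\operatorname{diam}\Omega\rceil,\qquad B_N:=\ZZ^d\cap[-L,L]^d,\qquad\lambda:=2^{-3dL-1}.
\]
The matrix $T_N(p)$ depends only on the coefficients $p_v$ with $v\in B_N$. For $\theta\in\TT^d$, let $e_\theta:=(e^{\ii\theta\cdot x})_{x\in\Omega_N}$. The rank-one matrices $e_\theta e_\theta^*$ are Toeplitz, and we build our perturbation from them.

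\subsection{Pivoting}

\begin{lemma}\label{lem:pivot}
Let $H$ be a matrix indexed by $\Omega_N$. There are $i\in\{1,2\}$ and an $n\times i$ matrix $X$, with columns of the form $e_\theta$, such that $|\det X^*HX|\ge(\lambda\|H\|)^i$.
\end{lemma}

\begin{proof}
Let $G(\theta,\theta'):=e_\theta^*He_{\theta'}$. Up to a monomial factor, this is a polynomial in $2d$ variables, of degree at most $L$ in each. Its coefficients are the entries of $H$.

By Mahler's inequality~\cite{Mah62}, the geometric mean of $|G|$ on the torus is at least $2^{-2dL}$ times the modulus of any coefficient. Some entry of $H$ has modulus at least $\|H\|/n$, and $n\le(L+1)^d\le2^{dL}$. So the geometric mean is at least $2\lambda\|H\|$.

Geometric means are multiplicative. Hence there are $\theta,\theta'$ with
\[
|G(\theta,\theta')G(\theta',\theta)|\ge4\lambda^2\|H\|^2 .
\]
If $|G(\theta,\theta)|$ or $|G(\theta',\theta')|$ is at least $\lambda\|H\|$, take the corresponding single column. Otherwise, take $X=(e_\theta,e_{\theta'})$.
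\end{proof}

\begin{proposition}\label{prop:repair}
Let $A$ be any matrix indexed by $\Omega_N$, let $1\le k<n$, and let $\epsilon>0$. There are $j\in\{k,k+1\}$ and a Laurent polynomial $Q$, supported in $B_N$ and with coefficients of modulus at most $(k+1)\epsilon$, such that
\[
|\det(A+T_N(Q))|\ge(\epsilon\lambda)^jW_j(A).
\]
\end{proposition}

\begin{proof}
By continuity and compactness, we may assume that $A$ is invertible. Start with $H=A^{-1}$. Choose $X$ by Lemma~\ref{lem:pivot}, replace $H$ by
\[
H-HX(X^*HX)^{-1}X^*H,
\]
and repeat until at least $k$ columns have been chosen. Their total number is then some $j\in\{k,k+1\}$.

After $l$ columns have been chosen, $H-A^{-1}$ has rank at most $l$. Therefore $\|H\|\ge1/s_{l+1}(A)\ge1/s_{l+2}(A)$. Let $Y=(e_{\theta_1},\dots,e_{\theta_j})$ consist of all the chosen columns. By Schur's formula, $\det Y^*A^{-1}Y$ is the product of the successive determinants $\det X^*HX$. Hence
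\[
|\det A\cdot\det Y^*A^{-1}Y|\ge|\det A|\prod_{l=1}^j\frac\lambda{s_l(A)}=\lambda^jW_j(A).
\]
Now consider
\[
\det\Bigl(A+\epsilon\sum_{l=1}^jw_le_{\theta_l}e_{\theta_l}^*\Bigr)=\det A\cdot\det\bigl(I+\epsilon\operatorname{diag}(w)\,Y^*A^{-1}Y\bigr)
\]
as a polynomial in $w\in\CC^j$. Its coefficient of $w_1\cdots w_j$ is $\epsilon^j\det A\cdot\det Y^*A^{-1}Y$. By Cauchy's estimate, its modulus is at least $(\epsilon\lambda)^jW_j(A)$ at some $w$ with $|w_1|=\dots=|w_j|=1$. Take $Q_v:=\epsilon\sum_lw_le^{\ii\theta_l\cdot v}$ for $v\in B_N$.
\end{proof}

\subsection{The lower bound for Laurent polynomials}

\begin{theorem}\label{thm:polynomial}
Let $p$ be regular and let $c>0$. There are Laurent polynomials $Q_N$, supported in $B_N$ and with coefficients of modulus at most $e^{-cN}$, such that
\[
\liminf_{N\to\infty}\frac1n\log|\det T_N(p+Q_N)|\ge\min_{\RR^d}R_p .
\]
\end{theorem}

\begin{proof}
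Let $Q_N$ maximize $|\det T_N(p+Q)|$ among all $Q$ with the stated support and coefficient bound. Let $\mu_*$ be a minimizer of $R_p$.

Given $\gamma>0$, use Lemma~\ref{lem:layer} to choose $\kappa>0$ with $\beta(\kappa)<\gamma$. A differentiable convex function is $C^1$. So there is $\mu\in\QQ^d$ with $|\mu-\mu_*|\le1$ and $|\nabla R_p(\mu)|<\kappa$.

Apply Proposition~\ref{prop:repair} to $A=T_N(p_\mu)$, with $k=\lceil\gamma N^{d-1}\rceil$ and $\epsilon=e^{-c_1N}$. Let $Q$ be the resulting polynomial, and put $\widetilde Q_v:=e^{-\mu\cdot v}Q_v$. We choose $c_1$, depending only on $c$, $\mu_*$ and $\Omega$, so that $|\widetilde Q_v|\le e^{-cN}$ for large $N$. By \eqref{eq:gauge},
\[
|\det T_N(p+Q_N)|\ge|\det T_N(p+\widetilde Q)|=|\det(A+T_N(Q))|\ge e^{-c_2N(k+1)}W_j(A),
\]
where $c_2$ does not depend on $\gamma$. By Corollary~\ref{cor:product}, the lower limit in the theorem is at least $R_p(\mu)-c_2\gamma/\operatorname{vol}(\Omega)$. Since $R_p(\mu)\ge\min R_p$ and $\gamma$ is arbitrary, the proof is complete.
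\end{proof}

\section{The squeezed formula}\label{sec:proof}

\subsection{Truncating the tail}

We begin with a fact about convex functions.

\begin{lemma}\label{lem:convex}
Let $R_j$ be convex functions on $U$ that converge locally uniformly to a finite function $R$.
\begin{enumerate}
\item The number $\inf_UR$ is finite, and $\inf_UR_j\to\inf_UR$.
\item Suppose that each $R_j$ extends to a convex function on $\RR^d$, and that $R_j(\mu)\to+\infty$ for every $\mu\in\QQ^d\setminus\overline U$. Then $\inf_{\RR^d}R_j\to\inf_UR$.
\end{enumerate}
\end{lemma}

\begin{proof}
A convex function is bounded below on a bounded open convex set. In both parts, the upper limit is clearly at most $\inf_UR$.

Let $0<\delta<1$ and $s:=(1-\delta)/(1+\delta)$. If $\mu\in(1+\delta)\overline U$ is in the domain of $R_j$, then $s\mu$ lies in the compact set $(1-\delta)\overline U\subset U$. By convexity,
\[
R_j(\mu)\ge\frac{R_j(s\mu)-(1-s)R_j(0)}s\ge\frac{\inf_UR-(1-s)R(0)}s-o(1),
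\]
uniformly in $\mu$. Letting $\delta\to0$ proves the first part.

For the second part, it remains to show that, for large $j$, we have $R_j>R_j(0)$ outside $(1+\delta)\overline U$. Suppose not. By convexity, along a subsequence, there are points $\mu_j$ on the boundary of $(1+\delta)U$ with $R_j(\mu_j)\le R_j(0)$ and $\mu_j\to\mu_\infty$.

Let $B\subset U$ be a closed ball centered at the origin. The $R_j$ are uniformly bounded above on the convex hulls of $B\cup\{\mu_j\}$. The interior of the convex hull of $B\cup\{\mu_\infty\}$ contains a rational point outside $\overline U$. This point belongs to the former hulls for large $j$, a contradiction.
\end{proof}

Fix $E\in\CC$. For $M\ge d$ so large that $P_0$ is supported in $\Lambda_M$, put
\[
p^M:=P_0-E+\sum_{v\in\Lambda_M}\sigma_v\xi_vz^v,\qquad\phi_M:=\min_{\RR^d}R_{p^M}.
\]
By Lemma~\ref{lem:regular}, $p^M$ is almost surely regular.

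\begin{proposition}\label{prop:wall}
There is a sequence $M_j\to\infty$ such that $\phi_{M_j}\to\phi(E)$ almost surely.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:continuity}, almost surely $R_{p^M}\to R_{P-E}$ locally uniformly on $U$.

Fix $\mu\notin\overline U$. By the definition of $U$,
\[
m_M:=\max_{v\in\Lambda_M}\sigma_ve^{\mu\cdot v}\to\infty .
\]
Let $v$ attain the maximum, and condition on all the variables except $\xi_v$. For each $\theta$, we then have $|p^M_\mu(\theta)|=m_M|\xi_v+\zeta|$ for some $\zeta\in\CC$. Since $\EE\log^+(1/|\xi_v+\zeta|)\le1/2$, integration over $\theta$ gives
\[
\EE\bigl(\log m_M-R_{p^M}(\mu)\bigr)_+\le\tfrac12 .
\]
Thus $R_{p^M}(\mu)\to+\infty$ in probability. By a diagonal argument, along some sequence $M_j$ this holds almost surely for all $\mu\in\QQ^d\setminus\overline U$. Now apply Lemma~\ref{lem:convex}.
\end{proof}

\subsection{Restoring the tail}

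We continue to fix $E$, and we regard $u_N=u_N(E)$ as a plurisubharmonic function of the variables $\xi_v$, $v\in B_N$. There is a constant $C_0$, independent of $N$, such that $u_N\le C_0$ whenever all $|\xi_v|\le2$.

The variable $\xi_0$ enters the matrix only through a multiple of the identity. Therefore
\[
u_N=\frac1n\sum_{i=1}^n\log|\sigma_0\xi_0+\zeta_i|,
\]
where the $\zeta_i$ are uniformly bounded and independent of $\xi_0$. By Minkowski's inequality,
\begin{equation}\label{eq:L2}
\sup_N\EE\,u_N^2<\infty ,
\end{equation}
uniformly for $E$ in bounded sets.

\begin{proposition}\label{prop:restore}
Let $u$ be a subsequential weak limit of $u_N$ in $L^2$ of the probability space. Then, for every large $M$,
\[
\EE\bigl[u\mid\xi_v,\ v\in\Lambda_M\bigr]\ge\phi_M\qquad\text{almost surely}.
\]
\end{proposition}

\begin{proof}
Write $\xi'=(\xi_v)_{v\in\Lambda_M}$ and $\xi''=(\xi_v)_{v\in B_N\setminus\Lambda_M}$. Let $g_N(\xi')$ be the average of $u_N(\xi',\xi'')$ over $\xi''$.

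The functions $g_N$ are plurisubharmonic on $\CC^{\Lambda_M}$ and locally uniformly bounded above. By \eqref{eq:L2}, no subsequence tends to $-\infty$. So, along a further subsequence, they converge in $L^1_{\mathrm{loc}}$ to a plurisubharmonic function $g$. On the unit polydisc, $g$ is the conditional expectation in the statement.

Fix $\xi'$ in the unit polydisc such that $p^M$ is regular, and put $\eta:=e^{-N}$. By \eqref{eq:profile}, there is $c>0$ with $e^{-cN}\le\eta\sigma_v$ for all $v\in B_N$. Let $Q_N$ be given by Theorem~\ref{thm:polynomial} for $p^M$ and this $c$. Write its coefficients as $\sigma_vq_v$, and split $q=(q',q'')$ as above. Then $|q_v|\le\eta$, and
\begin{equation}\label{eq:center}
\liminf_Nu_N(\xi'+q',q'')\ge\phi_M(\xi').
\end{equation}

The unit polydisc in the variables $\xi''$ is contained in the polydisc of radius $1+\eta$ centered at $q''$. On the larger polydisc, the function $u_N(\xi'+q',\cdot)-C_0$ is nonpositive. Its integral over the unit polydisc is therefore at least its integral over the larger one. Applying the sub-mean value inequality to the latter, we obtain
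\[
g_N(\xi'+q')-C_0\ge(1+\eta)^{2\#(B_N\setminus\Lambda_M)}\bigl(u_N(\xi'+q',q'')-C_0\bigr).
\]
The prefactor tends to one, and $q'\to0$. By \eqref{eq:hartogs} and \eqref{eq:center}, we conclude that $g(\xi')\ge\phi_M(\xi')$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:weak}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $E$, and let $u$ be any subsequential weak limit of $u_N(E)$ in $L^2$. As $M\to\infty$, the conditional expectations in Proposition~\ref{prop:restore} converge almost surely to $u$. Together with Proposition~\ref{prop:wall}, this gives $u\ge\phi(E)$.

For every real $t$, \eqref{eq:upper} and bounded convergence give $\EE(u_N(E)-\max(\phi(E),t))_+\to0$. So $u\le\max(\phi(E),t)$ for every $t$, and hence $u=\phi(E)$.

In view of \eqref{eq:L2}, the whole sequence $u_N(E)$ therefore converges weakly to $\phi(E)$. In particular, $\phi(E)$ obeys the same $L^2$ bound, and $\EE(u_N(E)-\phi(E))\to0$. By \eqref{eq:upper} and dominated convergence, we also have $\EE(u_N(E)-\phi(E))_+\to0$. Consequently,
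\[
\EE|u_N(E)-\phi(E)|\to0 .
\]
This quantity is bounded uniformly in $N$ and $E\in D$, so we may integrate over $D$. The statement about eigenvalues follows by pairing $u_N$ with Laplacians of test functions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Let $\phi^\varepsilon$ be the potential associated with $\varepsilon\sigma_v$. By Lemmas~\ref{lem:continuity} and~\ref{lem:convex}, $\phi^\varepsilon(E)\to\min_{\overline U}R_{P_0-E}$ whenever $P_0\not\equiv E$.

For $\varepsilon\le1$, the $\phi^\varepsilon$ are logarithmic potentials of probability measures on a fixed disc, so they are bounded in $L^2_{\mathrm{loc}}$. The convergence therefore holds in $L^1_{\mathrm{loc}}$, and we may take Laplacians.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}}

The point is that, in the direction of $z_1$, this tail is triangular up to a matrix of small rank. We use the identity
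\[
e^{-\alpha|v_1|}=e^{\alpha v_1}+\mathbf 1_{\{v_1>0\}}(e^{-\alpha v_1}-e^{\alpha v_1}).
\]
Conjugate $T_N(P-E)$ by $(e^{-(\alpha+10)x_1})$. The result is $A+A'$, where
\[
A'(x,y)=\varepsilon e^{-10(x_1-y_1)}e^{-\alpha|x_2-y_2|},
\]
and $A$ is the Toeplitz matrix with symbol
\[
e^{-2\alpha-20}z_1^2-E+\varepsilon\sum_{v:\,v_1>0}(e^{-2\alpha v_1}-1)e^{-10v_1-\alpha|v_2|}z^v .
\]
For small $\varepsilon$ and $|E|$, we have $\|A\|\le2e^{-2\alpha-20}$.

The rows of $A'$ with the same value of $x_2$ are proportional, so $A'$ has rank at most $2N+1$. Moreover, $\|A'\|\le ne^{20N}$. Hence all singular values of $A+A'$ are at most $2+ne^{20N}$, and all but $2N+1$ of them are at most $2e^{-2\alpha-20}$. Since $n\sim\pi N^2$,
\[
\limsup_{N\to\infty}u_N(E)\le\log2-2\alpha-20+\frac{40}\pi<-2\alpha-6 .
\]
On the other hand, Lemmas~\ref{lem:continuity} and~\ref{lem:convex} show that $\phi(E)\to\inf_U2\mu_1=-2\alpha$ as $(\varepsilon,E)\to0$. So $\phi(E)\ge-2\alpha-1$ for small $\varepsilon$ and $|E|$, which completes the proof. \qed

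\appendix

\section{Proof of Lemma~\ref{lem:regular}}\label{app:regular}

Condition~1 of Definition~\ref{def:regular} holds when all coefficients are nonzero.

For Condition~3, fix $\mu\in\QQ^d$ and all coefficients except the constant term. By Sard's theorem, for almost every constant term, $0$ is a regular value of $p_\mu:\TT^d\to\CC$. This gives the required bound.

For Condition~2, consider the map
\[
(p,\mu,\theta_0,\dots,\theta_d)\longmapsto\bigl(p_\mu(\theta_0),\dots,p_\mu(\theta_d)\bigr)\in\CC^{d+1},
\]
where $\mu\in\RR^d$ and the points $\theta_l\in\TT^d$ are distinct. It is linear in $p$. It is also surjective in $p$, because polynomials of total degree at most $d$ interpolate arbitrary values at $d+1$ distinct points. By parametric transversality, for almost every $p$, the zero set $\mathcal Z$ in the remaining variables is either empty or a manifold of dimension
\[
d+(d+1)d-2(d+1)=(d+1)(d-1)-1 .
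\]
Fix such a $p$, any $\mu\in\RR^d$, and an index $i$. Let $Z\subset\TT^{d-1}$ be the projection of $\{p_\mu=0\}$ along the $i$th coordinate. Every $(d+1)$-tuple of distinct points of $Z$ lies in the image of $\mathcal Z$ under a smooth map to $\TT^{(d+1)(d-1)}$. This image has measure zero, and so $Z$ has measure zero.

For $\theta'\in\TT^{d-1}\setminus Z$, let $J_{\theta'}(t)$ be the average of $\log|p_{\mu+t\mathbf e_i}|$ over the $i$th angle, with the other angles equal to $\theta'$. Here $\mathbf e_i$ is the $i$th basis vector. By Jensen's formula, $J_{\theta'}$ is convex, and it is affine near $t=0$. Thus the quotient
\[
\frac{J_{\theta'}(t)+J_{\theta'}(-t)-2J_{\theta'}(0)}t
\]
decreases to zero as $t\downarrow0$. It is integrable in $\theta'$ at $t=1$. By dominated convergence, the two one-sided $i$th partial derivatives of $R_p$ at $\mu$ agree. A convex function with all partial derivatives at a point is differentiable there. \qed

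\end{document}
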